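\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\Copt}{\mathcal C_{\mathsf{opt}}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\E}{\mathbb E}

\title{Tight Bounds for Distributed Partial Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large datasets are often both spread over many sites and contaminated by noise. In distributed partial clustering, $s$ sites and a coordinator must choose $k$ centers for $n$ points of a metric space, of which $t$ may be ignored. Known algorithms ignore $(1+\eps)t$ points in order to save communication or time, but it was not known how much this slack is worth.

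In this paper we determine the communication complexity of partial $k$-median, $k$-means and $k$-center for all $s\ge2$, $k$, $t$ and $\eps\in[0,1]$, up to logarithmic factors and the encoding length of a point. It is $M=sk+\min\{t,k\sqrt s/\eps\}$. Our protocol has two rounds, its approximation ratio is an absolute constant, and its total running time is $\tO(nk+M^2)$, even for $\eps=0$. The lower bound holds for any number of rounds and any approximation ratio. The running time rests on a deterministic near-quadratic constant-factor algorithm for partial $k$-median and $k$-means that exceeds neither $k$ nor $t$. As a consequence, both problems have centralized constant-factor approximations in $\tO(nk+t^2)$ time, and neither term can be dropped.
\end{abstract}

\section{Introduction}

A few erroneous records can dominate the cost of a clustering. Charikar et al.~\cite{CKMN01} therefore proposed \emph{partial} clustering, in which $t$ points may be left out. Guha, Li and Zhang~\cite{GLZ17} studied this problem for data held by $s$ sites. Their main theorem \cite[Theorem~3.6]{GLZ17} is a two-round protocol for the median and means objectives that sends $\tO(sk+t)$ points and runs in quadratic time at each party. It ignores $(1+\eps)t$ points and has approximation ratio $O(1+1/\eps)$.

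The theorem leaves two questions. The first is how much communication is needed once $\eps t$ extra points may be ignored. Guo and Li~\cite{GL18} (for the center objective) and Grunau and Rozho\v{n}~\cite{GR22} (for means) showed that $\tO(sk/\eps)$ suffices, so the best bound we know of is $\tO(sk+\min\{t,sk/\eps\})$. The second is whether quadratic time is possible with \emph{no} extra points ignored. The known constant-factor algorithms of this kind~\cite{Chen08,KLS18,GMZ21} have running times that are polynomials of high degree; see~\cite{JZ26} for a recent account. We answer both questions.

\medskip\noindent{\bf Models and Problems.}
We work in the coordinator model. The input is a multiset $\A=\A_1\uplus\dots\uplus\A_s$ of $n$ points in a space with metric $d$, and site $i$ holds the $n_i$ points of $\A_i$. The partition is arbitrary. A round consists of a message from the coordinator to each site and a reply, and every message costs at least one bit. A point or a distance is encoded in $B$ bits. Evaluating a distance and arithmetic operations take unit time. The parties know $s,k,t,\eps$ and an upper bound on $n$ that is at least $\max\{s,10\}$. Inside logarithms and error probabilities, $n$ stands for this bound, and $\tO$ hides factors polynomial in $\log n$.

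\begin{definition}[$(k,t)$-median, means, center]
Let $1\le k\le n$ and $0\le t\le n$. Given a set $K$ of centers, discard the $t$ points of $\A$ farthest from $K$. Over the remaining points $p$, let $\cost(\A,K,t)$ be $\sum_p d(p,K)$ for median, $\sum_p d(p,K)^2$ for means, and $\max_p d(p,K)$ for center. It is $0$ if no point remains. Let $\Copt(\A,k,t)$ be the minimum of $\cost(\A,K,t)$ over $K\subseteq\A$ with $|K|\le k$. Such a $K$ is an \emph{$(\alpha,1+\eps)$-approximation} if
\[
\cost(\A,K,\lfloor(1+\eps)t\rfloor)\le\alpha\cdot\Copt(\A,k,t).
\]
\end{definition}

As in~\cite{GL18,GR22}, the coordinator outputs the centers, which determine the ignored points. Throughout the paper $\eps\in[0,1]$ and
\[
\mu=\min\{t,\;k\sqrt s/\eps\},\qquad\text{with }\mu=t\text{ when }\eps=0 .
\]

\begin{table}[t]
\centering\scriptsize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & Objective & Approx. & Ignored & Rounds & Total Comm. & Local Time\\ \hline
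\cite{GLZ17} & median & $O(1)$ & $t$ & 2 & $sk+t$ & $n_i^2$;\ \ $k^2t^2(sk+t)^3$\\
\cite{GLZ17} & median/means & $O(1+1/\eps)$ & $(1+\eps)t$ & 2 & $sk+t$ & $n_i^2$;\ \ $(sk+t)^2$\\
\cite{GL18} & center & $24(1+\eps)$ & $(1+\eps)t$ & 4 & $sk/\eps$ & polynomial\\
\cite{GR22} & means & $O(1)$ & $(1+\eps)t$ & 1 & $sk/\eps$ & polynomial\\ \hline
here & all three & $O(1)$ & $t$ & 2 & $sk+t$ & $n_ik$;\ \ $(sk+t)^2$\\
here & all three & $O(1)$ & $(1+\eps)t$ & 2 & $sk+\mu$ & $n_ik+\min\{n_i,\mu\}^2$;\ \ $(sk+\mu)^2$\\
here & all three & any & $(1+\eps)t$ & any & $\tilde\Omega(sk+\mu)$ & any\\ \hline
\end{tabular}
\caption{Previous and new results. Upper bounds on communication omit the factor $B$. Logarithmic factors are omitted; in \cite{GL18,GR22} they involve the aspect ratio. Local time is given for site $i$ and then for the coordinator.}
\label{tab:results}
\end{table}

\medskip\noindent{\bf Our Results.}
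Table~\ref{tab:results} compares our bounds with earlier ones.
\begin{enumerate}[(1)]
\item For all three objectives we give a randomized two-round $(O(1),1+\eps)$-approximation with $\tO((sk+\mu)B)$ communication and total time $\tO(nk+(sk+\mu)^2)$ (Theorems~\ref{thm:main} and~\ref{thm:center}). The case $\eps=0$ removes the extra ignored points from the main theorem of~\cite{GLZ17} with no increase in time or communication. For $\eps\ge1/\sqrt s$ the communication is $\tO(skB)$, as it is without outliers.
\item For $s\ge2$, every protocol with a finite approximation ratio needs $\Omega(sk+\mu/\log(t+2))$ bits (Theorem~\ref{thm:lower}). One-round protocols need $\Omega(sk+s\min\{t,k/\eps\})$ bits (Corollary~\ref{cor:oneround}), so our second round is necessary.
\item On weighted inputs with $N$ distinct points, $(k,t)$-median and $(k,t)$-means have a deterministic $(O(1),1)$-approximation in $\tO(N^2)$ time (Theorem~\ref{thm:weighted}). This leads to a centralized $(O(1),1+\eps)$-approximation in $\tO(nk+\min\{t,k/\eps\}^2)$ time (Theorem~\ref{thm:central}), where neither term can be dropped.
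\end{enumerate}
We have not optimized the approximation ratios, and they are much larger than those of~\cite{KLS18,GL18}. Our hard instances have $B=O(\log n)$. We do not determine the dependence on $B$ when points have long encodings.

\medskip\noindent{\bf Technical Overview.}
As in~\cite{GLZ17}, the first round decides how many points each site must leave unclustered. After it, all but $O(t)$ points have been collapsed to $\tO(sk)$ locations. Each site then thins out its remaining points. It matches nearby points, keeps a random point of each pair with doubled weight, and repeats. The errors made by different sites are independent, which is why $\sqrt s$ appears in place of $s$. A direct analysis would lose a constant factor in the distances at every halving. We avoid this by tracking the weights within distance $r$ and within distance $5r$ of a set of centers together: up to a small additive term, the weight between the two radii controls the fluctuation of both.

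The coordinator must then solve a weighted instance without exceeding $k$ or $t$. We offer a reward $R^2$ for each point served and double $R$ until enough points are served. The last two solutions differ by $k$ swaps whose effects add up, and we perform swaps until enough points are served. Only the last swap can be too expensive, because it either closes a center with many points close to it or opens a center with a costly neighborhood. The first danger is removed by the distance caps of~\cite{KLS18}. The main new step deals with the second. We show that if a center with a costly neighborhood belongs to the optimum, then a \emph{single} swap already solves the problem. So after trying all single swaps we may delete every such center. This replaces the linear program and its star constraints in~\cite{KLS18}.

The lower bounds use the uniform metric, where the task is to find $k$ items of nearly maximum total frequency. The hardest instances hide $k$ items that occur at about $\sqrt s$ more sites than the others do.

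\medskip\noindent{\bf Related Work.}
Chen~\cite{Chen08} gave the first $(O(1),1)$-approximation for $(k,t)$-median, in $\tO(k^2(k+t)^2n^3)$ time. His algorithm also raises a penalty in stages. Krishnaswamy, Li and Sandeep~\cite{KLS18} obtained ratios $7.081+\delta$ for median and $53.002+\delta$ for means in time $n^{\mathrm{poly}(1/\delta)}$, and the former was improved to $6.994+\delta$~\cite{GMZ21}. Grunau and Rozho\v{n}~\cite{GR22} gave an $(O(1/\eps),1+\eps)$-approximation in $\tO(nk/\eps)$ time, and observed that $\Omega(t^2)$ distance queries are needed for $\eps=0$. The factor $9$ in our Lemma~\ref{lem:cover} is known from LP rounding~\cite{HLPST19,BCCN21}. We obtain it in near-quadratic time from the primal-dual and Lagrangian method of Jain and Vazirani~\cite{JV01}, processing balls by increasing radius as Plesn\'ik does~\cite{Ples87}.

In the distributed setting, Chen, Sadeqi Azer and Zhang~\cite{CAZ18} adapted the successive sampling of Mettu and Plaxton~\cite{MP04} to outliers and obtained site time $\tO(n_ik)$. Our first round uses the same sampling. Huang et al.~\cite{HFHXW23} improved the ratio and the local time of~\cite{GL18} for $(k,t)$-center. Guo and Li~\cite{GL18} also gave a Euclidean $(1+\eps,1+\eps)$-approximation with exponential running time. Halving along a matching is a standard tool of discrepancy theory~\cite{Mat99}, and savings of $\sqrt s$ are known for counting problems and for $\eps$-approximations of geometric range spaces~\cite{HYZ12,HY14}.

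Lower bounds of $\Omega(sk)$ for $t=0$ and $\Omega(sk+t)$ for $\eps=0$ appear in~\cite{CSWZ16,ABBWW19,GL18}. Our proofs use the symmetrization method of~\cite{PVZ12} and a variant of the hide-and-seek problem~\cite{Sha14,BGMNW16}.

\section{Preliminaries}

\noindent{\bf Notation.}
We write $\Ball(K,r)=\{p:d(p,K)\le r\}$. Sizes of multisets count multiplicity, and a point of weight $w$ means $w$ copies of it. A power of two means one of $1,2,4,\dots$. An event holds \emph{with high probability} if it fails with probability at most $n^{-2}$.

The function $\sqrt d$ is a metric, and $(k,t)$-median under $d$ is the same problem as $(k,t)$-means under $\sqrt d$. Hence in Sections~\ref{sec:means} and~\ref{sec:weighted} we treat only the means objective.

\medskip\noindent{\bf Comparing Instances.}
Parts (i) and (ii) of the next lemma are standard; see~\cite{GMMMO03}.

\begin{lemma}\label{lem:compare}
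Let $Z,Z'$ be multisets of equal size and $K$ any set of at most $k$ points of the metric space. For the means objective the following hold.
\begin{enumerate}[(i)]
\item $\Copt(Z,k,t)\le4\,\cost(Z,K,t)$.
\item If $Z'$ arises from $Z$ by moving points, with total squared displacement $D$, then $\cost(Z',K,t)\le2\,\cost(Z,K,t)+2D$.
\item If $\tau\ge0$ is an integer and $|Z'\cap\Ball(K,5r)|\ge|Z\cap\Ball(K,r)|-\tau$ for all $r\ge0$, then $\cost(Z',K,t+\tau)\le25\,\cost(Z,K,t)$.
\end{enumerate}
For the center objective, (i) and (iii) hold with factors $2$ and $5$, and in (ii) the cost grows by at most the largest displacement.
\end{lemma}
\begin{proof}
Replacing each center by its nearest point of $Z$ at most doubles each $d(p,K)$, which gives (i). Part (ii) follows from the triangle inequality and $(a+b)^2\le2a^2+2b^2$. In (iii), for every $j>\tau$, the $(j-\tau)$-th smallest distance to $K$ in $Z'$ is at most $5$ times the $j$-th smallest in $Z$.
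\end{proof}

\section{$(k,t)$-Median and $(k,t)$-Means}\label{sec:means}

The protocol is Algorithm~\ref{alg:main}. In it, $c_1$ and $c_2$ are sufficiently large constants, $\tau=\lfloor\eps t/2\rfloor$, and $g=2^h$ is the largest power of two not exceeding
\[
\max\Big\{1,\ \frac{\tau}{c_2k\sqrt s\log^3n}\Big\}.
\]

\begin{algorithm}[t]
\caption{Distributed $(k,(1+\eps)t)$-means clustering}\label{alg:main}
\begin{algorithmic}[1]
\For{each site $i$}
 \State $U\gets\A_i$
 \While{$U\ne\emptyset$}
  \State Draw a set $S$ of $\lceil c_1k\log n\rceil$ independent uniform samples from $U$ (take $S=U$ if $U$ is smaller)
  \State Let the \emph{layer} $L$ be the $\lceil|U|/2\rceil$ points of $U$ nearest to $S$
  \State $S_L\gets S$;\quad $r_L\gets\max_{p\in L}d(p,S)$;\quad $U\gets U\setminus L$
 \EndWhile
 \State Send the size $|L|$ and the radius $r_L$ of every layer
\EndFor
\State Coordinator \emph{marks} layers of size at most $16t$, in nonincreasing order of radius, until the marked layers have total size at least $16t$ or no such layer is left, and tells each site its marks
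\For{each site $i$}
 \State Move each point of each unmarked layer $L$ to its nearest point of $S_L$\label{ln:collapse}
 \State Let $V$ be the points of the marked layers, called \emph{active}, each of weight $1$
 \For{$\ell=0,\dots,h-1$, with $w=2^\ell$}
  \State If $|V|$ is odd, remove one point from $V$; it keeps its weight $w$
  \State Draw $\lceil c_1|V|(w/g)^2\log n\rceil$ independent uniform \emph{pivots} from $V$
  \State Scan all (pivot, active point) pairs by nondecreasing distance; whenever two unmatched points have been scanned with the same pivot, match them\label{ln:match}
  \State In each matched pair, independently choose a uniformly random point, give it weight $2w$, and delete the other
 \EndFor
 \State Send all remaining distinct points, active or not, with their total weights
\EndFor
\State Coordinator applies Theorem~\ref{thm:weighted}, with $t+\tau$ outliers, to the multiset $\hat\A$ it has received
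\end{algorithmic}
\end{algorithm}

The last step uses the following theorem, which we prove in Section~\ref{sec:weighted}.

\begin{theorem}\label{thm:weighted}
Let $Z$ be a multiset of $n$ points, given as $N$ distinct points with multiplicities. For $(k,t)$-median and $(k,t)$-means, we can compute deterministically in $N^2\log^{O(1)}n$ time a set $K\subseteq Z$ with $|K|\le k$ and $\cost(Z,K,t)=O(1)\cdot\Copt(Z,k,t)$.
\end{theorem}

Let $\A^{(\ell)}$ be the multiset held by all sites together after Line~\ref{ln:collapse} and $\ell$ halving steps. Each $\A^{(\ell)}$ has size $n$, and $\hat\A=\A^{(h)}$. We first compare $\A^{(0)}$ with $\A$. Let $u(r)$ be the total size of the unmarked layers of radius at least $r$.

\begin{lemma}\label{lem:layers}
With high probability the following holds for all $K,O\subseteq\A$ with $|K|\le k$ and $|O|\le t$, and all $r>0$: at least $u(r)/16$ points $p\in\A\setminus O$ have $d(p,K)\ge r/2$. In this case the total squared displacement in Line~\ref{ln:collapse} is at most $64\,\Copt(\A,k,t)$.
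\end{lemma}
\begin{proof}
Open balls centered in $\A$ cut out at most $n^2$ nonempty subsets of $U$. So with high probability, in every iteration at every site, $S$ meets each such ball that contains at least $|U|/(16k)$ points of $U$.

Consider a layer $L$ with $r_L>0$, taken from $U$; then $|U|\ge2$. Every point of $U\setminus L$ is at distance at least $r_L$ from $S$. Hence an open ball of radius $r_L/2$ that meets $U\setminus L$ misses $S$. It follows that at most $|U|/16\le|L|/8$ points of $U\setminus L$ are closer than $r_L/2$ to $K$. The next layer of the same site has at least $\frac12\lfloor|U|/2\rfloor\ge|L|/4$ points, so at least $|L|/8$ of its points have $d(p,K)\ge r_L/2$.

Let $v(r)\ge u(r)$ be the total size of all layers of radius at least $r$. Different layers have different next layers, so at least $v(r)/8-t$ points outside $O$ have $d(p,K)\ge r/2$. Suppose $u(r)>0$ and take an unmarked layer of radius at least $r$. Either it has more than $16t$ points, or the marking stopped before reaching it. In both cases $v(r)\ge16t$, and so $v(r)/8-t\ge u(r)/16$.

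Finally, for an optimal choice of $K$ and $O$,
\[
\sum_{L\text{ unmarked}}|L|\,r_L^2=\int_0^\infty2r\,u(r)\,dr\le16\sum_{p\in\A\setminus O}(2d(p,K))^2=64\,\Copt(\A,k,t).\qedhere
\]
\end{proof}

We turn to the halving steps. Line~\ref{ln:match} matches all active points, since their number is even and each is eventually scanned with every pivot.

\begin{lemma}\label{lem:pairs}
With high probability, at every site and in every step, each $\Ball(x,r)$ with $x\in\A$ contains at most $(g/w)^2$ active points whose partners are more than $4r$ away from them.
\end{lemma}
\begin{proof}
A ball with more than $(g/w)^2$ active points contains no pivot with probability at most $n^{-c_1}$. By a union bound we may assume that every such ball contains a pivot. When all pairs of distance at most $2r$ have been scanned, every active point of the ball has been scanned with this pivot, so at most one of them is unmatched. Any two points matched by then are within $4r$ of each other.
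\end{proof}

\begin{lemma}\label{lem:sandwich}
With probability at least $1-2n^{-2}$, for all $K\subseteq\A$ with $|K|\le k$ and all $r\ge0$,
\begin{align*}
|\hat\A\cap\Ball(K,5r)|&\ge|\A^{(0)}\cap\Ball(K,r)|-\tau,\\
|\A^{(0)}\cap\Ball(K,5r)|&\ge|\hat\A\cap\Ball(K,r)|-\tau.
\end{align*}
\end{lemma}
\begin{proof}
There is nothing to prove if $h=0$. Fix $K$ and $r$, and put
\[
a_\ell=|\A^{(\ell)}\cap\Ball(K,r)|,\qquad b_\ell=|\A^{(\ell)}\cap\Ball(K,5r)|.
\]
Condition on everything up to the matchings of step $\ell$, and suppose that these satisfy Lemma~\ref{lem:pairs}. Each of $a_{\ell+1}-a_\ell$ and $b_{\ell+1}-b_\ell$ is a sum of independent uniform terms $\pm w$, one for each pair with exactly one point in the set concerned. Such a pair is of one of two kinds.
\begin{itemize}
\item It has a point in $\Ball(K,5r)\setminus\Ball(K,r)$. There are at most $(b_\ell-a_\ell)/w$ such pairs.
\item It joins a point of $\Ball(K,r)$ to a point outside $\Ball(K,5r)$, and so is longer than $4r$. By Lemma~\ref{lem:pairs} there are at most $sk(g/w)^2$ such pairs.
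\end{itemize}
By Hoeffding's inequality, except with probability $4e^{-\Lambda}$, both differences are at most
\begin{equation}\label{eq:step}
\sqrt{2\Lambda\big(w(b_\ell-a_\ell)+skg^2\big)}\ \le\ \frac{b_\ell-a_\ell}{4h}+\eta,\qquad\text{where }\eta=2h\Lambda g+g\sqrt{2\Lambda sk},
\end{equation}
in absolute value. The inequality in \eqref{eq:step} uses $\sqrt{2\Lambda wx}\le x/(4h)+2h\Lambda w$. There are at most $n^k$ sets $K$. For each, the pair of sets $\A\cap\Ball(K,r)$, $\A\cap\Ball(K,5r)$ takes at most $2n+1$ values as $r$ varies. So for some $\Lambda=O(k\log n)$, the bound holds with high probability for all $K$, $r$ and $\ell$.

Let $D=\max_\ell\max\{|a_\ell-a_0|,|b_\ell-b_0|\}$. Then $b_\ell-a_\ell\le b_0-a_0+2D$, and summing \eqref{eq:step} over at most $h$ steps gives $D\le(b_0-a_0+2D)/4+h\eta$. Thus $D\le(b_0-a_0)/2+2h\eta$, and therefore $b_h\ge a_0-2h\eta$ and $a_h\le b_0+2h\eta$. Since $2h\eta=O(gk\sqrt s\log^3n)$, it is at most $\tau$ when $c_2$ is large enough.
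\end{proof}

These lemmas give our main upper bound.

\begin{theorem}\label{thm:main}
For distributed $(k,t)$-median and $(k,t)$-means and every $\eps\in[0,1]$, Algorithm~\ref{alg:main} outputs an $(O(1),1+\eps)$-approximation with probability at least $1-1/n$. The ratio does not depend on $\eps$. The protocol has $2$ rounds and sends $\tO((sk+\mu)B)$ bits. Site $i$ runs in $\tO(n_ik+\min\{n_i,\mu\}^2)$ time, and in $\tO(n_ik)$ time if $\eps=0$. The coordinator runs in $\tO((sk+\mu)^2)$ time, and the total time is $\tO(nk+(sk+\mu)^2)$.
\end{theorem}
\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:layers} and~\ref{lem:sandwich}. Let $K^*$ be optimal for $\A$, with cost $\Copt$. By Lemma~\ref{lem:compare},
\[
\Copt(\hat\A,k,t+\tau)\le4\,\cost(\hat\A,K^*,t+\tau)\le100\,\cost(\A^{(0)},K^*,t)=O(\Copt).
\]
The output $K$ consists of points of $\A$, and by Lemma~\ref{lem:compare} and Theorem~\ref{thm:weighted},
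\[
\cost(\A,K,t+2\tau)\le2\,\cost(\A^{(0)},K,t+2\tau)+128\,\Copt\le50\,\cost(\hat\A,K,t+\tau)+128\,\Copt=O(\Copt).
\]
This proves the approximation guarantee, as $2\tau\le\eps t$.

Let $t_i\le n_i$ be the number of points in marked layers at site $i$, so that $\sum_it_i\le32t$. If $\eps t\ge2$, then $\tau\ge\eps t/4$ and $t/g=\tO(\mu)$. If $\eps t<2$, then $t\le2\mu$, and again $t/g=\tO(\mu)$. Site $i$ sends $O(\log n)$ numbers in the first round and $O(k\log^2n)+h+t_i/g$ weighted points in the second. This bounds the communication and, by Theorem~\ref{thm:weighted}, the time of the coordinator.

Building the layers takes $\tO(n_ik)$ time. In a halving step $|V|\le t_i/w$, so $\tO(t_i+(t_i/g)^2)$ pairs are scanned. Moreover $\sum_i(t_i/g)^2=\tO(\mu^2)$. For $\eps=0$ there are no halving steps.
\end{proof}

\begin{remark}
For $\eps=0$ we have $\hat\A=\A^{(0)}$. The coordinator then also obtains $t$ points to ignore in the same form as in~\cite{GLZ17}, namely as copies of the weighted points that it received.
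\end{remark}

\subsection{Centralized Algorithm}

Running the protocol with one site gives the following.

\begin{theorem}\label{thm:central}
For $(k,t)$-median and $(k,t)$-means and every $\eps\in[0,1]$, an $(O(1),1+\eps)$-approximation can be computed with probability at least $1-1/n$ in $\tO(nk+\min\{t,k/\eps\}^2)$ time. In particular, an $(O(1),1)$-approximation takes $\tO(nk+t^2)$ time.
\end{theorem}

For comparison, the $(O(1),1)$-approximation for median in~\cite{GLZ17} takes $O(n^{1+\alpha}t^2k^2)$ time, for fixed $\alpha>0$ and $t\le n^{1/5}$. The term $nk$ is needed already for $t=0$~\cite{GMMMO03,MP04}. The second term is needed by Theorem~\ref{thm:query}.

\section{$(k,t)$-Center Clustering}

The sites act exactly as in Algorithm~\ref{alg:main}, and only the last step changes. For a radius $r$, the coordinator places a ball of radius $r$ around each distinct point of $\hat\A$, weighted by its multiplicity, and applies Lemma~\ref{lem:cover} below with all these points as candidate centers. If $r\ge\Copt(\hat\A,k,t+\tau)$, the result satisfies $\cost(\hat\A,K,t+\tau)\le9r$. A binary search over the pairwise distances thus gives a $9$-approximation for $\hat\A$ in near-quadratic time. (The greedy algorithm of~\cite{CKMN01} would serve as well.)

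\begin{theorem}\label{thm:center}
Theorems~\ref{thm:main} and~\ref{thm:central} also hold for $(k,t)$-center.
\end{theorem}
\begin{proof}
Apply the first statement of Lemma~\ref{lem:layers} to an optimal $(k,t)$-center solution, with $r=r_L>0$ for an unmarked layer $L$. Some point that is not ignored has distance at least $r_L/2$ from the centers. So Line~\ref{ln:collapse} moves no point by more than $2\,\Copt(\A,k,t)$. Lemma~\ref{lem:sandwich} does not depend on the objective. The proof of Theorem~\ref{thm:main} now applies with the center version of Lemma~\ref{lem:compare}.
\end{proof}

\section{Clustering Weighted Input}\label{sec:weighted}

In this section we prove Theorem~\ref{thm:weighted}. We call the $N$ distinct points of $Z$ \emph{locations}. Let $m=n-t$; we may assume $m\ge1$ and $k<N$. A \emph{solution} $(K,X)$ consists of a list $K$ of exactly $k$ locations, possibly with repetitions, and a set $X\subseteq Z$ of \emph{served} points. Copies of a location are regarded as different points. The cost of the solution is
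\[
c(K,X)=\sum_{p\in X}d(p,K)^2 .
\]
Fix a solution $(K^*,X^*)$ of minimum cost with $|X^*|=m$. Until the end of the section we are given a guess $Q>0$ with $Q\ge c(K^*,X^*)$, and we look for $K$ with $\cost(Z,K,t)=O(Q)$. We scale the metric so that $Q=n$. We use the constants
\[
\beta=14000,\qquad\sigma=16\beta+1,\qquad\gamma=324\sigma+1 .
\]

The method is Algorithm~\ref{alg:weighted}. Its subroutines are described in the lemmas that follow. Given a solution $(K,X)$ and a radius $R$, we call a location $a$ \emph{heavy} if
\begin{equation}\label{eq:heavy}
\sum_{p\in Z\setminus X:\ d(p,a)\le18R}d(p,a)^2>\gamma Q .
\end{equation}

\begin{algorithm}[t]
\caption{Weighted $(k,t)$-means with guess $Q$}\label{alg:weighted}
\begin{algorithmic}[1]
\State Compute the caps $\rho(p)$ of Lemma~\ref{lem:caps}
\State $F\gets$ all locations;\quad $R\gets1$;\quad $(K,X)\gets\textsc{Price}(F,1)$;\quad record $K$\label{ln:first}
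\While{$|X|<m$ and $R^2\le17Q$}
 \State Record the best list obtained from $K$ by replacing one entry by any location\label{ln:swap}
 \State Delete from $F$ all locations heavy for $(K,X)$ and $R$; leave the loop if $F=\emptyset$\label{ln:prune}
 \State $(K',X')\gets\textsc{Price}(F,2R)$
 \State If $|X'|\ge m$, record the hybrid of $K$ and $K'$ given by Lemma~\ref{lem:interpolate}\label{ln:hybrid}
 \State $(K,X)\gets(K',X')$;\quad $R\gets2R$
\EndWhile
\State \Return the recorded list that minimizes $\cost(Z,\cdot,t)$
\end{algorithmic}
\end{algorithm}

\subsection{Covering Weighted Balls}

The \emph{greedy matching} of two lists $K,K'$ scans the pairs in $K\times K'$ by nondecreasing distance and takes each pair whose two entries are still free. It matches every entry of the shorter list.

\begin{lemma}\label{lem:greedy}
If $S$ contains an entry of every pair of the greedy matching, then $d(p,S)\le3\max\{d(p,K),d(p,K')\}$ for every point $p$.
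\end{lemma}
\begin{proof}
Let $u\in K$ and $v\in K'$ be nearest to $p$, and let $D=\max\{d(p,u),d(p,v)\}$. After $(u,v)$ is scanned, $u$ or $v$ lies in a matched pair of length at most $d(u,v)\le2D$. Both entries of that pair are within $3D$ of $p$.
\end{proof}

Suppose we are given $b$ balls $\Ball(p_j,r_j)$ with positive integer weights $\omega_j$ of total $W$. Write $\cov_\lambda(S)$ for the total weight of the balls $j$ with $d(p_j,S)\le\lambda r_j$.

\begin{lemma}\label{lem:cover}
Given a nonempty set $F$ of at most $N$ locations, we can find in $O((b+N)N\log(2NW))$ time a set $K\subseteq F$ with $|K|\le k$ and
\[
\cov_9(K)\ge V:=\max\{\cov_1(C):C\subseteq F,\ |C|\le k\}.
\]
\end{lemma}
\begin{proof}
Assume $|F|>k$, as otherwise $K=F$ will do. We first construct, for any price $f\ge0$, a set $S_f\subseteq F$ with
\begin{equation}\label{eq:lmp}
\cov_3(S_f)\ge V+f\,(|S_f|-k).
\end{equation}
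For $f=0$ take $S_0=F$. Let $f>0$. Start with all $\alpha_j=0$, and let the \emph{load} of $x\in F$ be the sum of $\alpha_j$ over the balls containing $x$. Process the balls by nondecreasing radius, raising $\alpha_j$ as far as possible subject to $\alpha_j\le\omega_j$ and all loads being at most $f$. Let $S_f$ be a maximal set of locations of load $f$, no two of which lie in a common ball with $\alpha_j>0$. This takes $O(bN)$ time.

Suppose $\alpha_j<\omega_j$. Then ball $j$ contains some $x\in F$ whose load was $f$ once ball $j$ had been processed. Either $x\in S_f$, or $x$ and a member of $S_f$ lie in a ball $j'$ with $\alpha_{j'}>0$. Ball $j'$ cannot come after ball $j$, so $r_{j'}\le r_j$. In both cases $d(p_j,S_f)\le3r_j$. Also, the balls that meet $S_f$ have total $\alpha$-value $f|S_f|$. Hence $\cov_3(S_f)\ge\sum_j(\omega_j-\alpha_j)+f|S_f|$. On the other hand $V\le\sum_j(\omega_j-\alpha_j)+fk$, since all loads are at most $f$. This proves \eqref{eq:lmp}.

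We have $S_{W+1}=\emptyset$. By bisection we find prices $f>f'$ with $f-f'<1/k$ such that $S=S_f$ and $S'=S_{f'}$ satisfy $|S|\le k<|S'|$. Put $\theta=(k-|S|)/(|S'|-|S|)$. By \eqref{eq:lmp},
\[
(1-\theta)\cov_3(S)+\theta\,\cov_3(S')\ge V-(1-\theta)(k-|S|)(f-f')>V-1 .
\]
Compute the greedy matching of $S$ and $S'$, regarded as disjoint lists. If ball $j$ is counted in exactly one of $\cov_3(S)$ and $\cov_3(S')$, credit its weight to one entry of that list within $3r_j$ of $p_j$. Let $K$ consist of the entry with more credit from each matched pair and the $k-|S|$ unmatched entries of $S'$ with most credit. The latter form a $\theta$ fraction of the unmatched entries. So the credit of $K$ is at least $1-\theta$ times that of $S$ plus $\theta$ times that of $S'$. By Lemma~\ref{lem:greedy}, every ball counted in both $\cov_3(S)$ and $\cov_3(S')$ is counted in $\cov_9(K)$. Therefore $\cov_9(K)>V-1$, and the claim follows because $\cov_9(K)$ and $V$ are integers.
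\end{proof}

\subsection{Priced Solutions}

We next cap the distance at which each point may be served, so that few points in any small region can be served from afar. This device is due to Krishnaswamy, Li and Sandeep~\cite{KLS18}. We need it for all cheap solutions at once, and so we include a proof.

\begin{lemma}\label{lem:caps}
In $\tO(N^2)$ time we can give each point $p$ a \emph{cap} $\rho(p)$, which is one of $O(\log n)$ powers of two, such that the following hold.
\begin{enumerate}[(i)]
\item For every location $u$ and every $x>0$, at most $400\beta Q/x^2$ points $p\in\Ball(u,x/16)$ have $\rho(p)\ge x$.
\item For every solution $(C,Y)$ of cost at most $\beta Q$ there is $Y'\subseteq Z$ with $|Y'|=|Y|$, $c(C,Y')\le4c(C,Y)$, and $d(p,C)\le\rho(p)$ for all $p\in Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Go through the powers of two $r$ with $r^2\le\beta Q$ in decreasing order. Give cap $4r$ to a maximal set of points that have no cap yet, subject to the condition that each $\Ball(u,r/4)$ around a location contains at most $\kappa_r=\lceil16\beta Q/r^2\rceil$ points of cap $4r$. With a counter for each ball, this takes $O(N)$ time per location and value of $r$. The points left at the end get cap $1$.

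(i) A point of cap $4r\ge x$ in $\Ball(u,x/16)$ lies in $\Ball(u,r/4)$. For $x>1$ the count is therefore at most $\sum_{r\ge x/4}17\beta Q/r^2\le400\beta Q/x^2$. For $x\le1$ it is at most $n=Q$.

(ii) We replace the points $p\in Y$ with $d(p,C)>\rho(p)$ one at a time. Each is replaced by a point that obeys its cap and is at most twice as far from $C$. Thus the cost of the current set never exceeds $4c(C,Y)\le4\beta Q$.

Given such a $p$, let $r$ be the power of two with $r<d(p,C)\le2r$. Then $r^2\le\beta Q$ and $\rho(p)<4r$, so $p$ had no cap after $r$ was processed. By maximality, some ball of radius $r/4$ contains $p$ and $\kappa_r$ points of cap $4r$. Each of these points $q$ satisfies
\[
r/2<d(q,C)\le\tfrac32d(p,C)\le\rho(q).
\]
The current set contains fewer than $4\beta Q/(r/2)^2\le\kappa_r$ of them, so one of them is available to replace $p$.
\end{proof}

The procedure \textsc{Price} trades cost against a reward of $R^2$ per served point. It loses a constant factor in the cost and none in the reward.

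\begin{lemma}\label{lem:price}
Given a nonempty set $F$ of locations and a power of two $R=O(\sqrt Q)$, a procedure $\textsc{Price}(F,R)$ computes in $\tO(N^2)$ time a solution $(K,X)$ with $K\subseteq F$ such that
\begin{enumerate}[(i)]
\item $d(p,K)\le9\min\{R,\rho(p)\}$ for all $p\in X$;
\item for every solution $(C,Y)$ with $C\subseteq F$ and $c(C,Y)\le\beta Q$,
\[
R^2|X|-c(K,X)/81\ \ge\ R^2|Y|-16\,c(C,Y)-Q .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_p=\min\{R,\rho(p)\}$. With $r$ ranging over powers of two, define
\[
\phi_p(x)=\sum_{r<R_p}3r^2\cdot\mathbf 1[x\le r]+(R^2-R_p^2)\cdot\mathbf 1[x\le R_p]\ \ge0 .
\]
For $x\le R_p$ we have $\phi_p(x)=R^2-y^2$, where $y$ is the least power of two with $y\ge x$. Note that $x^2\le y^2\le1+4x^2$. For $x>R_p$ we have $\phi_p(x)=0$.

Each term of $\phi_p$ is a weighted ball around $p$. After merging equal balls there are $O(N\log n)$ of them, of total weight $O(n^2)$. Lemma~\ref{lem:cover} gives $K\subseteq F$, which we pad to $k$ entries from $F$, such that
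\[
\sum_{p\in Z}\phi_p(d(p,K)/9)\ge\sum_{p\in Z}\phi_p(d(p,C))
\]
for every $C$ as in (ii). (If all weights vanish, any $K\subseteq F$ will do.) Let $X=\{p:d(p,K)\le9R_p\}$, so that (i) holds. The left side is at most $R^2|X|-c(K,X)/81$. For the right side take $Y'$ from Lemma~\ref{lem:caps}(ii). Every $p\in Y'$ has $\phi_p(d(p,C))\ge R^2-1-4d(p,C)^2$: either $d(p,C)\le R_p$, or $d(p,C)>R$ and the bound is negative. Summing over $Y'$ and using $|Y'|\le n=Q$ gives (ii).
\end{proof}

If $K^*\subseteq F$, then (ii) applied to $(K^*,X^*)$ gives
\begin{equation}\label{eq:price}
c(K,X)\le81\big(17Q+R^2(|X|-m)\big).
\end{equation}
If in addition $|X|<m$, it follows that
\begin{equation}\label{eq:under}
c(K,X)\le1377Q\qquad\text{and}\qquad m-|X|\le17Q/R^2 .
\end{equation}

\subsection{Combining Two Solutions}

Let $(K,X)$ and $(K',X')$ be solutions. Let $(b_e,a_e)$ for $e\in[k]$ be the pairs of their greedy matching, with $b_e\in K$ and $a_e\in K'$. Partition $X\cup X'$ into parts $P_1,\dots,P_k$ as follows. A point of $X$ belongs to $P_e$ if $b_e$ is its nearest entry of $K$. A point of $X'\setminus X$ belongs to $P_e$ if $a_e$ is its nearest entry of $K'$. Ties go to the smallest $e$.

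\begin{definition}[Hybrid]
For $I\subseteq[k]$, let $K_I$ be $K$ with $b_e$ replaced by $a_e$ for every $e\in I$, and let
\[
X_I=\bigcup_{e\notin I}(P_e\cap X)\ \cup\ \bigcup_{e\in I}(P_e\cap X').
\]
The \emph{gain} and the \emph{charge} of $e$ are $g_e=|P_e\cap X'|-|P_e\cap X|$ and
\[
c_e=\sum_{p\in P_e\cap X}9\,d(p,K)^2+\sum_{p\in P_e\cap X'}9\,d(p,K')^2 .
\]
\end{definition}

\begin{lemma}\label{lem:hybrid}
We have $|X_I|=|X|+\sum_{e\in I}g_e$ and $\sum_ec_e=9(c(K,X)+c(K',X'))$. The points of $P_e$ contribute at most $c_e$ to $c(K_I,X_I)$ if $e\in I$, and at most $c(K,P_e\cap X)$ otherwise.
\end{lemma}
\begin{proof}
The identities are immediate. If $e\notin I$, the points of $P_e\cap X$ keep their center $b_e$. If $e\in I$, the points of $P_e\cap(X'\setminus X)$ have their center $a_e$, and Lemma~\ref{lem:greedy} applies to those of $P_e\cap X\cap X'$.
\end{proof}

We can now justify the deletion of heavy locations.

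\begin{lemma}\label{lem:prune}
Let $K^*\subseteq F$ and $(K,X)=\textsc{Price}(F,R)$, with $|X|<m$. If some $a\in K^*$ is heavy, then replacing a suitable entry of $K$ by $a$ gives a list $K''$ with $\cost(Z,K'',t)\le(\beta+\gamma)Q$.
\end{lemma}
\begin{proof}
Form the hybrids of $(K,X)$ and $(K^*,X^*)$. Each has its centers in $F$. By Lemma~\ref{lem:hybrid} and \eqref{eq:under}, each has cost at most $10\cdot1377Q+9Q\le\beta Q$. Lemma~\ref{lem:price}(ii) therefore gives
\[
|X_I|\le|X|+\sigma Q/R^2\qquad\text{for all }I\subseteq[k].
\]
Choose $e$ with $a_e=a$, and take $I=[k]\setminus\{e\}$. Then $|X_I|=m-g_e$, and so
\[
|X_{\{e\}}|=|X|+g_e=m-(|X_I|-|X|)\ge m-\sigma Q/R^2 .
\]
Thus the single swap $e$ costs at most $\beta Q$ and falls short by at most $\sigma Q/R^2$ points.

The points of $X_{\{e\}}\setminus X$ are served by $a$ in the optimum, so they contribute at most $Q$ to the sum in \eqref{eq:heavy}. The other points in that sum lie outside $X_{\{e\}}$, and their number exceeds $(\gamma-1)Q/(18R)^2=\sigma Q/R^2$. We make up the shortfall by serving some of them from $a$. This adds at most $324\sigma Q\le\gamma Q$ to the cost, so $K''=K_{\{e\}}$ is as required.
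\end{proof}

\begin{lemma}\label{lem:interpolate}
Let $(K,X)=\textsc{Price}(F,R)$ with $|X|<m$, let $F'$ consist of the locations of $F$ that are not heavy, and let $(K',X')=\textsc{Price}(F',2R)$ with $|X'|\ge m$. In $\tO(N^2)$ time we can find $I$ with $|X_I|\ge m$ such that $c(K_I,X_I)=O(Q)$ whenever $K^*\subseteq F'$.
\end{lemma}
\begin{proof}
Let $\Delta=m-|X|$ and $G=|X'|-|X|=\sum_eg_e\ge\Delta$. Sort the indices of positive gain by nondecreasing $c_e/g_e$. Let $I$ be the shortest prefix of total gain at least $\Delta$, and let $e$ be its last index. Then $|X_I|\ge m$. Points with the same location and cap are treated alike in $X$, $X'$ and the partition, so $I$ can be computed in $\tO(N^2)$ time.

Assume $K^*\subseteq F'$. By \eqref{eq:price} and \eqref{eq:under}, the total charge is $O(Q+R^2G)$. The prefix $I\setminus\{e\}$ has gain less than $\Delta$, while the positive gains sum to at least $G$. So the charge of this prefix is at most
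\[
\frac\Delta G\cdot O(Q+R^2G)=O(Q+R^2\Delta)=O(Q).
\]
By Lemma~\ref{lem:hybrid}, the parts other than $P_e$ contribute $O(Q)$ to $c(K_I,X_I)$. It remains to bound the contribution of $P_e\cap X'$. Let $D=d(b_e,K_I)$. There are three kinds of points $p\in P_e\cap X'$.
\begin{enumerate}[(a)]
\item $p\notin X$. Then $d(p,a_e)=d(p,K')\le18R$. Since $a_e$ is not heavy, these points contribute at most $\gamma Q$.
\item $p\in X$ and $d(p,b_e)\ge D/500$. Then $d(p,K_I)\le501\,d(p,b_e)=501\,d(p,K)$. By \eqref{eq:under}, these points contribute $O(Q)$.
\item $p\in X$ and $d(p,b_e)<D/500$. Then $0.9D\le d(p,K_I)\le2D$. Lemmas~\ref{lem:greedy} and~\ref{lem:price}(i) give $d(p,K_I)\le27\rho(p)$, so $\rho(p)\ge D/30$. By Lemma~\ref{lem:caps}(i) with $u=b_e$ and $x=D/30$, there are $O(Q/D^2)$ such points. They contribute $O(Q)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
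We first show that if $Q\ge c(K^*,X^*)$, then Algorithm~\ref{alg:weighted} returns a list of cost at most $c_0Q$, for an absolute constant $c_0$. Suppose that Line~\ref{ln:prune} ever deletes a member of $K^*$. In the first iteration where it does, Line~\ref{ln:swap} has recorded a list of cost $O(Q)$, by Lemma~\ref{lem:prune}. Otherwise $K^*\subseteq F$ throughout. By \eqref{eq:under}, $|X|<m$ then implies $R^2\le17Q$, so the loop ends with $|X|\ge m$. If $|X|\ge m$ already in Line~\ref{ln:first}, then $c(K,X)\le81n=81Q$ by Lemma~\ref{lem:price}(i). If not, Lemma~\ref{lem:interpolate} applies to Line~\ref{ln:hybrid} of the last iteration.

For any guess there are $O(\log n)$ iterations. Every line other than Line~\ref{ln:swap} takes $\tO(N^2)$ time, directly or by the lemmas above. For Line~\ref{ln:swap}, precompute the two nearest entries of $K$ for each location. For each location $a$, store the distances of all locations to $K+a$ in a balanced search tree whose nodes hold the total multiplicity and total cost of their subtrees. The cost of the $m$ nearest points can then be read in $O(\log N)$ time. Removing an entry $b$ changes the distance only for the locations whose nearest entry of $K+a$ is $b$. So all $k$ removals are evaluated with $O(N)$ updates in total, and the line takes $\tO(N^2)$ time.

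It remains to find $Q$. If the $k$ most frequent locations hold at least $m$ points, we return them. Otherwise $c(K^*,X^*)\in[x^2,nx^2]$, where $x>0$ is the largest distance from a point of $X^*$ to $K^*$. Sort the numbers $2^jd(u,v)^2$, for distinct locations $u,v$ and $0\le j\le\lceil\log_2n\rceil$. One of them lies between the optimum and twice the optimum. Call a guess $Q$ \emph{successful} if the algorithm returns cost at most $c_0Q$. Every guess that is at least the optimum is successful. A binary search finds a successful guess whose predecessor is unsuccessful or does not exist, and this guess is at most twice the optimum.
\end{proof}

\section{Lower Bounds}

All instances in this section lie in a uniform metric: its elements, called \emph{items}, are at distance $1$ from each other. Let $s\ge2$. Fix a public-coin protocol $\Pi$ that sends at most $c$ bits and, with probability at least $2/3$, outputs an $(\alpha,1+\eps)$-approximation for one of the three objectives, with $\alpha$ finite. The coordinator may contact the sites adaptively, in any order and any number of times. Our instances have $\mathrm{poly}(s,k,t)$ points and items, and the known bound on $n$ is assumed to allow this. We use only the following consequence of correctness.
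\begin{quote}
$(\star)$ If some $k$ items account for at least $n-t$ points, then with probability at least $2/3$ the output items account for at least $n-t-\eps t$ points.
\end{quote}

Let $\nu_0$ and $\nu_1$ be the uniform distributions on pairs $(X,Y)$ of $l$-subsets of $[4l-1]$ with $|X\cap Y|=0$ and $|X\cap Y|=1$, respectively. Razborov~\cite{Raz92} proved that deciding disjointness with sufficiently small constant error under $\frac34\nu_0+\frac14\nu_1$ takes $\Omega(l)$ bits. We use this in the following form, where Alice holds $X$ and Bob holds $Y$.

\begin{lemma}\label{lem:disj}
Suppose a public-coin protocol never accepts when $X\cap Y=\emptyset$, and accepts with probability at least $1/3$ when $|X\cap Y|=1$. Then its expected communication under $\nu_0$ is $\Omega(l)$.
\end{lemma}
\begin{proof}
Repeat the protocol a large constant number of times and accept if any run accepts. Also stop and accept once the communication exceeds a large constant times its expectation under $\nu_0$. By Markov's inequality, the error is as small a constant as we wish under both $\nu_0$ and $\nu_1$.
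\end{proof}

\begin{lemma}\label{lem:sk}
$c=\Omega(sk)$.
\end{lemma}
\begin{proof}
First give a random site $2t+k$ copies of an item chosen at random from $10k$ items, and give the other sites nothing. The output must contain this item, so the coordinator must contact that site with probability at least $2/3-1/10$. Hence $c=\Omega(s)$, and we may assume that $k$ exceeds a large constant.

Let $l=\lfloor k/3\rfloor$. Alice and Bob publicly choose a uniform $i\in\{2,\dots,s\}$. Site $1$ gets $[4l-1]\setminus Y$ and $k-3l$ fixed further items, so $k-1$ items in all. Site $i$ gets $X$. Every other site gets an independent uniform $l$-subset of $[4l-1]\setminus Y$. Each site holds $2t+1$ copies of each of its items. Alice simulates site $i$ and Bob simulates all other parties. If the output contains exactly one element of $Y$, Bob asks Alice whether it lies in $X$, and accepts if it does.

If $|X\cap Y|=1$, there are exactly $k$ items, and exactly one of them lies in $Y$. By $(\star)$, with probability at least $2/3$ all are output, and then Bob accepts. Under $\nu_0$ the inputs of sites $2,\dots,s$ are independent and identically distributed given $Y$. So the run of $\Pi$ is independent of $i$, and the expected communication between Alice and Bob is $O(c/s+\log k)$. Lemma~\ref{lem:disj} completes the proof.
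\end{proof}

\begin{lemma}\label{lem:two}
$c=\Omega(\min\{t,k/\eps\})$.
\end{lemma}
\begin{proof}
Let $w=\lfloor2\eps t/k\rfloor+1$ and $l=\lfloor t/(2w)\rfloor$. Then $t/w=\Omega(\min\{t,k/\eps\})$. By Lemma~\ref{lem:sk} we may assume that $l/k$ exceeds a large constant.

Alice and Bob add the same $k-1$ new items to $X$ and $Y$, and rename all items by a public random permutation. They give $w$ copies of each of their items to sites $1$ and $2$, respectively. Site $1$ also gets fixed distinct further items, one copy of each, so that $n=t+2wk$. Bob simulates site $2$ and Alice all other parties. At the end Alice sends the set of elements of $X$ whose images were output, and Bob accepts if it meets $Y$. The communication is $O(c+k\log(l/k))$.

Suppose $|X\cap Y|=1$. Then $k$ common items have $2w$ copies each, and all other items have at most $w$. An output with $j$ common items accounts for at most $w(k+j)$ points. Since $\eps t<wk/2$, property $(\star)$ gives $j>k/2$ with probability at least $2/3$. Given the renamed input, the image of $X\cap Y$ is uniform among the common items. So Bob accepts with probability at least $1/3$, and Lemma~\ref{lem:disj} gives $c=\Omega(l)$.
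\end{proof}

\begin{lemma}\label{lem:sqrt}
$c=\Omega(\mu/\log(t+2))$.
\end{lemma}
\begin{proof}
Assume $t\ge1$, and set
\[
\Lambda=128\ln(20t),\quad\theta=\sqrt{\Lambda s},\quad\delta=\frac\theta s,\quad w=\Big\lfloor\frac{8\eps t}{k\theta}\Big\rfloor+1,\quad N=\Big\lfloor\frac t{ws}\Big\rfloor .
\]
Then $t/w=\Omega(\mu)$. If $s<4\Lambda$, the claim follows from Lemma~\ref{lem:two}. If $N<20k$, then $t/w\le20sk$ and it follows from Lemma~\ref{lem:sk}. So assume $\delta\le1/2$ and $N\ge20k$.

Site $i$ has a vector $x_i\in\{-1,1\}^N$ and holds $w$ copies of the item $(j,x_{ij})$ for each $j\in[N]$. These are at most $t$ points in all. Site $1$ also holds fixed distinct further items, one copy of each, so that
\[
n=t+\lceil kw(s+7\theta/8)/2\rceil .
\]
For $J\subseteq[N]$, let $P_J$ be the distribution in which the $x_{ij}$ are independent, with mean $\delta$ for $j\in J$ and mean $0$ otherwise. Let $T$ be the set of $j$ such that $(j,1)$ is output, so $|T|\le k$.

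Let $|J|=k$, and call the items $(j,1)$ with $j\in J$ \emph{planted}. By Hoeffding's inequality, all $N$ sums $\sum_ix_{ij}$ are within $\theta/8$ of their means, except with probability $2Ne^{-\Lambda/128}\le0.1$. In that case each planted item has between $w(s+7\theta/8)/2$ and $w(s+9\theta/8)/2$ copies, and every other item has at most $w(s+\theta/8)/2$. So the planted items account for at least $n-t$ points, and an output with $\varphi k$ planted items accounts for at most $kw(s+\theta/8+\varphi\theta)/2$. Since $\eps t\le kw\theta/8$, a correct output has $\varphi\ge1/2$. Hence $\E|T\cap J|\ge0.9\cdot\frac23\cdot\frac k2=0.3k$.

Now let $J$ be a uniform $(k-1)$-subset of $[N]$, and let $j$ be uniform outside $J$. Fix the coins of $\Pi$ so that, on average over $J$ and $j$, the event $j\in T$ has probability at least $0.3$ under $P_{J+j}$. Under $P_J$ its average probability is at most $k/(N-k+1)<0.1$. Write $\Pi_J$ for the distribution of the transcript $\pi$ of all messages under $P_J$. The transcript determines $T$, so the inequalities of Pinsker and Jensen give
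\begin{equation}\label{eq:kl}
\E_{J,j}\,\mathrm{KL}(\Pi_J\,\|\,\Pi_{J+j})\ge2\cdot0.2^2 .
\end{equation}

Fix $J$. From now on expectations and information are taken under $P_J$, with natural logarithms. For $j\notin J$ let $m_{ij}(\pi)=\E[x_{ij}\mid\pi]$, which has mean $0$. The density of $P_{J+j}$ with respect to $P_J$ is $\prod_i(1+\delta x_{ij})$. The inputs that lead to a given transcript form a product set, so $x_1,\dots,x_s$ are independent given $\pi$. Therefore $\Pi_{J+j}(\pi)/\Pi_J(\pi)=\prod_i(1+\delta m_{ij}(\pi))$. Using $-\ln(1+y)\le-y+y^2$ for $|y|\le1/2$, and then Pinsker's inequality for a single sign, we get
\[
\mathrm{KL}(\Pi_J\,\|\,\Pi_{J+j})=-\sum_i\E\ln(1+\delta m_{ij})\le\delta^2\sum_i\E m_{ij}^2\le2\delta^2\sum_iI(x_{ij};\pi).
\]
The $x_{ij}$ are independent, so $\sum_{i,j}I(x_{ij};\pi)\le H(\pi)=O(c)$. Thus the left side of \eqref{eq:kl} is $O(\delta^2c/N)$, and
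\[
c=\Omega(N/\delta^2)=\Omega(Ns/\Lambda)=\Omega(t/(w\Lambda))=\Omega(\mu/\Lambda).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:sk}, \ref{lem:two} and~\ref{lem:sqrt} together match Theorems~\ref{thm:main} and~\ref{thm:center}.

\begin{theorem}\label{thm:lower}
Let $s\ge2$, $k\ge1$, $t\ge0$ and $\eps\in[0,1]$. Every protocol that computes, with probability at least $2/3$, an $(\alpha,1+\eps)$-approximation for $(k,t)$-median, means or center with $\alpha$ finite communicates
\[
\Omega\Big(sk+\min\{t,k/\eps\}+\frac{\min\{t,k\sqrt s/\eps\}}{\log(t+2)}\Big)
\]
bits in the worst case.
\end{theorem}

\begin{corollary}\label{cor:oneround}
If the protocol has one round and success probability at least $0.9$, it communicates $\Omega(sk+s\min\{t,k/\eps\})$ bits.
\end{corollary}
\begin{proof}
Each message now depends only on the coins and on the input of one site. Form $\lfloor s/2\rfloor$ disjoint pairs of sites. For each pair choose, among the two-site instances used above, one that maximizes the expected communication of that pair. All pairs can be given these inputs at once, so for some pair the maximum is at most $c/\lfloor s/2\rfloor$. Leave all other sites empty, and abort if this pair communicates more than $5c/\lfloor s/2\rfloor$ bits. The result is a two-site protocol with success probability at least $0.7$ on those instances. Now apply Lemmas~\ref{lem:sk} and~\ref{lem:two} with $s=2$.
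\end{proof}

Thus the one-round bounds $\tO(sk+st)$ of~\cite{GLZ17} and $\tO(sk/\eps)$ of~\cite{GR22} are together optimal for one round, up to logarithmic factors. Finally, we extend the $\Omega(t^2)$ query bound of~\cite{GR22} to all $\eps$. The restriction in the statement is harmless, since otherwise $\min\{t,k/\eps\}^2=O(nk)$.

\begin{theorem}\label{thm:query}
Suppose $\min\{t,k/\eps\}\ge24k$. Every centralized algorithm that accesses the metric by distance queries and computes, with probability at least $2/3$, an $(\alpha,1+\eps)$-approximation with $\alpha$ finite makes $\Omega(\min\{t,k/\eps\}^2)$ queries on some input with $n\le2t$.
\end{theorem}
\begin{proof}
Let $w=\lfloor2\eps t/k\rfloor+2$, so that $t/w\ge\frac14\min\{t,k/\eps\}\ge6k$. The input consists of $k$ groups of $w$ equal points and $t$ further distinct points, in random order. An output that meets $j$ groups accounts for at most $k+j(w-1)$ points. Since $\eps t<k(w-1)/2$, a correct output has $j>k/2$. By symmetry, the output meets the first group with probability at least $1/3$.

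Let the algorithm make at most $q$ queries, and run it with the first group replaced by $w$ distinct points. Given this run and the other groups, the positions of the first group form a uniform $w$-subset of $t+w$ positions. The two runs agree unless two different positions of this group are queried together. Hence $1/3\le q(w/t)^2+kw/t$, and so $q\ge(t/w)^2/6$.
\end{proof}

\end{document}
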